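\documentclass[11pt,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\GF}{{\mathfrak G}_F}
\newcommand{\AF}{{\mathbb A}_F}
\newcommand{\nr}{\vert\cdot\vert}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A Short Proof of the Parity Theorem for Galois Representations
Attached to GL$(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $F$ be a totally real field with absolute Galois group $\GF$, and let
$\pi$ be an isobaric automorphic representation of GL$_n(\AF)$. For a real
place $v$, write $\sigma_v$ for the representation of $W_{\mathbb R}$ which
parametrizes $\pi_v$. We call $\pi$ {\it algebraic of archimedean weight $w$}
if every $\sigma_v\otimes\nr^{(n-1)/2}$ restricts on ${\mathbb C}^\ast$ to a
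sum of characters $z^a\overline z^{\,b}$ with $a,b\in{\mathbb Z}$ and $a+b=w$.
Following Ramakrishnan (\cite{R}), we call $\pi$ {\it quasi-regular} if no
irreducible constituent of any $\sigma_v$ is repeated. This is weaker than
regularity, which asks the same of the restrictions to ${\mathbb C}^\ast$.

Fix a prime $p$ and an identification of $\overline{\mathbb Q}_p$ with
${\mathbb C}$. A continuous representation
$\rho:\GF\to{\rm GL}_n(\overline{\mathbb Q}_p)$ is {\it associated} to $\pi$
if, at almost every prime $P$, it is unramified with local factor
$L(s+\frac{n-1}{2},\pi_P)$. (Changing the shift by an integer replaces $\rho$
by a Tate twist, which has no effect on the theorem below.) A two-dimensional
representation $\tau$ is {\it even} relative to a complex conjugation
$c\in\GF$ if $\det\tau(c)=1$. The purpose of this article is to give a simpler
proof of the main theorem of \cite{R}:

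\begin{thmA}
Suppose that $F$ is totally real, that $n\leq 4$, and that $\pi$ is an isobaric
automorphic representation of ${\rm GL}_n(\AF)$ which is quasi-regular and
algebraic of some archimedean weight. If $\rho$ is a Hodge--Tate representation
associated to $\pi$, then no irreducible two-dimensional summand of
$\rho^{\rm ss}$ is even relative to any complex conjugation.
\end{thmA}

In \cite{R} this is combined with potential automorphy to study the
irreducibility of $\rho$; we do not revisit those applications. For regular
$\pi$, irreducibility has also been studied by Calegari and Gee (\cite{CG}).
Shavali (\cite{Sv}) has recently proved it for regular cusp forms on GL$(4)$
which are not essentially selfdual, using the exterior cube as in \cite{R}
together with the classification of Asgari and Raghuram (\cite{AR}). For Siegel
modular forms over ${\mathbb Q}$, including those of low weight, the oddness of
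two-dimensional constituents is proved by Weiss (\cite{W}). We know of no proof
of Theorem A in its full generality other than the original one.

Let us compare the two arguments. Both arrive at a decomposition
$\rho=\tau\oplus\tau'$ in which $\tau$ and $\tau'$ have a common even
determinant $\mu$, and both study the isobaric form $\Pi$ on GL$(6)$ which
corresponds, by Kim's theorem, to
$$
\Lambda^2(\rho)\otimes\mu^{-1}\,\simeq\,1\oplus1\oplus(\tau^\vee\otimes\tau').
$$
We take this setting from \cite{R}, including the way the determinants are made
equal and the computation of $\Pi$ at infinity. Also from \cite{R} are the
exclusion of a cuspidal $\Pi$ by a double pole of its exterior cube
$L$-function, and the final appeal to GL$(3)$.

Most of the length of the original proof lies in two other places. It first
reduces to a $\pi$ which stays cuspidal over all solvable totally real
extensions, using the Galois representations of Hilbert modular forms, including
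those of partial weight one. Later it goes through the isobaric types
$(1,1,\dots)$, $(1,5)$, $(1,2,3)$, $(2,2,2)$ and $(2,4)$ of $\Pi$ one at a time.
That analysis calls on symmetric square $L$-functions, exterior square
$L$-functions on GL$(5)$, the description of selfdual forms on GL$(3)$, the Asai
transfer, and cuspidality criteria for tensor products and Asai transfers.

Here both parts are replaced by two observations. The first is that $\tau$ and
$\tau'$ cannot become isomorphic over a cyclic extension, as one sees by
counting poles of Rankin--Selberg $L$-functions (Lemma \ref{distinct}). The
second is that evenness makes $c$ act on $\tau$ and on $\tau'$ by {\it scalars}.
A character occurring in $\Pi$ would therefore force just such an isomorphism
(Lemma \ref{nochar}). These two facts dispose of the non-cuspidal $\pi$ other
than those of type $(3,1)$, and of all summands of $\Pi$ of degree $1$ or $2$,
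whatever the remaining summands are. None of the tools in the previous paragraph
is invoked, nor are Galois representations for non-selfdual forms. Nothing is
imported in their place: the outside results we use, (F1)--(F6) below, are all
used in \cite{R} as well.

Three further ideas have precedents. A zero of the $L$-function of
$\tau^\vee\otimes\tau'$ at $s=1$ is exploited, for odd summands, in section 4 of
\cite{R}. The character in Lemma \ref{nochar} is a weak abelian direct summand
in the sense of B\"ockle and Hui (\cite{BH}), who pass from Frobenius elements
to the whole group as we do. Finally, Proposition 4.2 of \cite{AR} shows, by the
Langlands--Shahidi method, that a summand of degree $2$ in $\Lambda^2(\pi)$
forces a self-twist of $\pi$; the case we need is reproved below.

\section{Reductions}

We say that a Galois representation {\it corresponds} to an isobaric
representation if, at almost every prime, the eigenvalues of geometric Frobenius
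are the Satake parameters, with no shift. By Tchebotarev, this determines its
semisimplification. An isobaric representation will be called {\it unitary} if
all its cuspidal summands are. The letter $S$ denotes a finite set of places,
large enough for the data at hand. We rely on the following published results.

\begin{enumerate}
\item[(F1)] (\cite{Se}, Chapter III.) The Hodge--Tate characters of $\GF$ are
those which correspond to idele class characters $\nu\nr^a$, with $\nu$ of
finite order and $a\in{\mathbb Z}$. We use the same symbol for both. The value
of $\nu\nr^a$ at a complex conjugation belonging to $v$ is $(-1)^a\nu_v(-1)$.

\item[(F2)] (\cite{JS}, \cite{Sh}.) Let $\beta,\beta'$ be unitary and cuspidal.
The Satake parameters of $\beta$ at $P$ have absolute value strictly between
$NP^{-1/2}$ and $NP^{1/2}$. The meromorphic function $L^S(s,\beta\times\beta')$
has a simple pole at $s=1$ if $\beta'\simeq\beta^\vee$, and is otherwise finite
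and non-zero there. The cuspidal summands of an isobaric representation are
determined by its Satake parameters at almost all primes.

\item[(F3)] (\cite{AC}, Chapter 3.) A unitary isobaric representation has a
unitary isobaric base change to any cyclic extension. At the archimedean places
and at almost all finite places, its parameters are obtained by restriction.

\item[(F4)] If $\beta$ is unitary isobaric on GL$(d)$, $2\leq d\leq4$, there is
a unitary isobaric $\Lambda^2(\beta)$ whose parameters, at the archimedean
places and at almost all finite places, are the exterior squares of those of
$\beta$. This is Theorem A of \cite{K} for cuspidal $\beta$ on GL$(4)$. It
follows from Theorem M of \cite{R0} for type $(2,2)$, and is formal otherwise.

\item[(F5)] (\cite{GR}.) If $\beta$ is unitary cuspidal on GL$(6)$, then
$L^S(s,\beta;\Lambda^3)$ has at most a simple pole at $s=1$.

\item[(F6)] (\cite{BR}; see also Theorem 1.2 of \cite{BH}.) Let $\beta$ be an
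essentially selfdual cusp form on GL$(3)$ over a totally real field. Suppose
that each of its archimedean parameters restricts on ${\mathbb C}^\ast$ to a sum
of three distinct characters $z^a\overline z^{\,b}$ with $a,b\in{\mathbb Z}$.
Then an irreducible three-dimensional $p$-adic representation corresponds to
$\beta$.
\end{enumerate}

Let $\pi$ and $\rho$ be as in Theorem A, with $\pi$ of weight $w$. Replace
$\rho$ by $\rho^{\rm ss}$ and $\pi$ by $\pi\otimes\nr^{(n-1)/2}$, so that $\rho$
corresponds to $\pi$. Then $\pi^u=\pi\otimes\nr^{-w/2}$ is unitary, since the
central characters of its cuspidal summands are unitary at infinity.

For $k\geq0$, let $I(k)$ be the representation of $W_{\mathbb R}$ induced from
the character $(z/|z|)^k$ of ${\mathbb C}^\ast$. It is irreducible for $k>0$,
while $I(0)=1\oplus\sgn$. For $k\geq l\geq0$ we have
$$
\det I(k)=\sgn^{k+1},\qquad I(k)\otimes\sgn\simeq I(k),\qquad
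I(k)\otimes I(l)\simeq I(k+l)\oplus I(k-l).
$$
Being multiplicity free, the parameter of $\pi^u$ at a real place $v$ is
\begin{equation}\label{shape}
\begin{cases}
I(k) & \text{if } n=2,\\
I(k)\oplus\varepsilon, \text{ with } k>0,\ \varepsilon\in\{1,\sgn\},\
   w\text{ even}, & \text{if } n=3,\\
I(k)\oplus I(l), \text{ with } k>l\geq0, & \text{if } n=4.
\end{cases}
\end{equation}
Here $k$, $l$, $\varepsilon$ depend on $v$, and $k\equiv l\equiv w\pmod 2$.

\begin{lemma}\label{reduce}
If Theorem A is false, then over some totally real field $F$ there is an
isobaric $\pi$ on ${\rm GL}(4)$ satisfying \eqref{shape}, with a corresponding
semisimple Hodge--Tate representation $\rho$, such that
\begin{equation}\label{split}
\rho=\tau\oplus\tau',\qquad \dim\tau=\dim\tau'=2,\qquad
\det\tau=\det\tau'=\mu,\qquad \mu(c)=1.
\end{equation}
Here $c$ is a complex conjugation, and $\mu=\nu\nr^w$ with $\nu$ of finite
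order.
\end{lemma}

We do not require $\tau$ or $\tau'$ to be irreducible, nor $\pi$ to be cuspidal.

\begin{proof}
Let $\tau$ be a two-dimensional summand of $\rho$ with $\det\tau(c)=1$. Note
that $\det\rho$ is the central character of $\pi$. If $n=2$, its archimedean
components are $\sgn^{w+1}\nr^w$, so $\det\tau(c)=-1$ by (F1). This case
therefore does not occur. If $n=3$, use weak approximation to choose a character
$\lambda$ of order at most $2$ with $\lambda_v=\varepsilon\cdot\sgn$ at every
real place $v$. Adding $\lambda\nr^{w/2}$ to both $\pi$ and $\rho$ puts us in
the case $n=4$ of \eqref{shape}, with $l=0$.

So let $n=4$ and $\rho=\tau\oplus\tau'$. By (F1), $\det\tau=\nu\nr^a$. Its value
at an unramified prime $P$ has absolute value $NP^{-a}$ and is a product of two
Satake parameters of $\pi$. Hence $|a-w|<1$ by (F2), that is, $a=w$. The same
holds for $\tau'$, so $\alpha=\det\tau/\det\tau'$ has finite order. At any
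complex conjugation, $\alpha$ takes the same value as $\det\rho$. This value is
$1$, since the central character of $\pi$ has archimedean components $\nr^{2w}$.
Thus $\alpha$ cuts out a totally real cyclic extension of $F$, and we replace
$F$ by it, using (F3). The real places split, so \eqref{shape} is preserved.
\end{proof}

\section{Proof of Theorem A}

We assume the situation of Lemma \ref{reduce} and derive a contradiction. Put
$$
T=\tau\otimes\tau'\otimes\mu^{-1}\simeq\tau^\vee\otimes\tau',\qquad
A=\rho\otimes\rho^\vee,
$$
and
\begin{equation}\label{R}
R=\Lambda^2(\rho)\otimes\mu^{-1}\simeq1\oplus1\oplus T.
\end{equation}
The representation $T$ is selfdual of determinant $1$, and is unchanged when
$\tau$ and $\tau'$ are exchanged. By (F4), $R$ corresponds to the unitary
isobaric representation $\Pi=\Lambda^2(\pi^u)\otimes\nu^{-1}$, whose parameter
at a real place $v$ is
\begin{equation}\label{arch}
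I(k+l)\oplus I(k-l)\oplus\varepsilon_v\oplus\varepsilon_v,\qquad
\varepsilon_v=\sgn^{w+1}\nu_v\in\{1,\sgn\}.
\end{equation}
The integers $k\pm l$ are positive and even; in particular the first two
summands are irreducible. At the place $v_0$ to which $c$ belongs, the condition
$\mu(c)=1$ says that $\varepsilon_{v_0}=\sgn$. Consequently:

\medskip

\noindent$(\ast)$ {\it Counted with multiplicity, at most two cuspidal summands
of $\Pi$ are characters. Any such character $\delta$ has finite order, and
$\delta(c)=-1$.}

\medskip

For a Galois representation $X$ whose incomplete $L$-function is meromorphic,
put
$$
m(X)=-{\rm ord}_{s=1}L^S(s,X).
$$
This is additive in $X$, and the values computed below do not depend on $S$.
From now on $\xi$ denotes a character of finite order. By (F2),
$m(A\otimes\xi)\geq0$ and $m(A)\geq1$, while $m(R\otimes\xi)$ is the
multiplicity of $\xi^{-1}$ in $\Pi$. By \eqref{R}, the function
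$L^S(s,T\otimes\xi)=L^S(s,\Pi\otimes\xi)/L^S(s,\xi)^2$ is meromorphic, and
$(\ast)$ gives
\begin{equation}\label{count}
m(T)=-2,\qquad m(T\otimes\xi)\geq0\ \text{ for }\xi\neq1,\qquad
\sum_{\xi\neq1}m(T\otimes\xi)\leq2.
\end{equation}

\begin{lemma}\label{distinct}
If $H$ is the kernel of a character $\delta$ of $\GF$ of finite order, then
$\tau|_H\not\simeq\tau'|_H$.
\end{lemma}

\begin{proof}
Otherwise $A|_H\simeq T^{\oplus4}|_H$. Induce both sides to $\GF$. With $\xi$
running over the distinct powers of $\delta$, we get from \eqref{count} the
contradiction
\[
1\,\leq\,\sum_\xi m(A\otimes\xi)\,=\,4\sum_\xi m(T\otimes\xi)
\,\leq\,4(-2+2)\,=\,0. \qedhere
\]
\end{proof}

\begin{lemma}\label{nochar}
No cuspidal summand of $\Pi$ is a character.
\end{lemma}

\begin{proof}
Suppose $\delta$ is one. By $(\ast)$, it has finite order and $\delta(c)=-1$.
The continuous function $g\mapsto\det(R(g)-\delta(g))$ vanishes at the Frobenius
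elements of almost all primes. By Tchebotarev, $\delta(g)$ is then an eigenvalue
of $R(g)$ for every $g\in\GF$. In view of \eqref{R}, it follows that $-1$ is an
eigenvalue of $T(ch)$ for every $h$ in $H=\ker\delta$.

Now $\tau(c)$ and $\tau'(c)$ are $2\times2$ matrices of square $1$ and
determinant $1$, so they are scalars. Hence $T(c)$ is a scalar, and taking $h=1$
shows that it is $-1$. Thus $T(h)=-T(ch)$ has the eigenvalue $1$ for every
$h\in H$. As $T\simeq\tau^\vee\otimes\tau'$, this means that $\tau(h)$ and
$\tau'(h)$ share an eigenvalue. Their determinants agree, so they share the
other eigenvalue as well. The semisimple representations $\tau|_H$ and
$\tau'|_H$ are therefore isomorphic, contrary to Lemma \ref{distinct}.
\end{proof}

\begin{corollary}\label{cusp}
The representation $\pi$ is cuspidal.
\end{corollary}

\begin{proof}
A cuspidal summand of $\pi$ of degree $2$, or two summands of degree $1$, would
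contribute a character to $\Pi$. So if $\pi$ is not cuspidal, then
$\pi=\eta\boxplus\chi$ with $\eta$ cuspidal on GL$(3)$. From
$\rho^\vee\simeq\rho\otimes\mu^{-1}$ and (F2) we get
$\eta^\vee\simeq\eta\otimes\mu^{-1}$. By \eqref{shape}, $w$ is even,
$\chi\nr^{-w/2}$ has finite order, and each archimedean parameter of
$\eta\otimes\nr^{-w/2}$ has the form $I(k)\oplus\varepsilon$ with $k$ positive
and even. So (F6) applies to $\eta$ and (F1) to $\chi$. Then $\rho$ has an
irreducible summand of dimension $3$, contrary to \eqref{split}.
\end{proof}

In Lemma 1.2 of \cite{R}, the type $(3,1)$ is handled by comparing exterior
squares alone. That comparison does not appear to exclude
$\rho=\tau\oplus1\oplus\chi$ with $\det\tau=1$, for which it is an identity.
This is why we have used (F6) here too.

\begin{lemma}\label{orders}
We have
\begin{enumerate}
\item[{\rm (a)}] $m(\Lambda^2(R)\otimes\xi)=0$ for every $\xi$;
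\item[{\rm (b)}] $m(\Lambda^3(R))=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write direct sums additively, and let ${\rm Ad}$ denote the representation on
endomorphisms of trace zero. We have
$\Lambda^2(T)\simeq{\rm Ad}(\tau)+{\rm Ad}(\tau')$ and
$\Lambda^3(T)\simeq T^\vee\otimes\det T\simeq T$. Expanding, we find
$$
A\simeq2+2T+\Lambda^2(T),\qquad
\Lambda^2(R)\simeq1+2T+\Lambda^2(T),\qquad
\Lambda^3(R)\simeq2T+2\Lambda^2(T).
$$
Therefore
\begin{equation}\label{ident}
\Lambda^2(R)+1\,\simeq\,A,\qquad \Lambda^3(R)+2R\,\simeq\,2A.
\end{equation}
In particular the $L$-functions in question are meromorphic. Since $m(A)=1$ by
Corollary \ref{cusp} and $m(R)=0$, we obtain (b), and also (a) for $\xi=1$.

Suppose (a) fails for some $\xi\neq1$. Then $m(A\otimes\xi)\neq0$ by
\eqref{ident}, so $\pi\otimes\xi\simeq\pi$ by (F2), and hence
$\rho\otimes\xi\simeq\rho$. If $\tau$ and $\tau'$ were both reducible, (F1) and
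(F2) would make $\pi$ a sum of characters. We may therefore assume that $\tau$
is irreducible. Then $\tau\otimes\xi$ is isomorphic to $\tau$ or to $\tau'$. In
the first case $T\otimes\xi\simeq T$, which contradicts \eqref{count}. The
second case contradicts Lemma \ref{distinct}.
\end{proof}

\subsection*{End of proof of Theorem A}

Write $\Pi=\beta_1\boxplus\dots\boxplus\beta_t$ with each $\beta_i$ unitary and
cuspidal. Part (b) of Lemma \ref{orders} and (F5) show that $t\geq2$. By Lemma
\ref{nochar}, every $\beta_i$ has degree at least $2$, and hence at most $4$.
Consider the factorization
$$
L^S(s,\Lambda^2(R)\otimes\xi)\,=\,\prod_iL^S(s,\Lambda^2(\beta_i)\otimes\xi)\,
\prod_{i<j}L^S(s,\beta_i\times(\beta_j\otimes\xi)).
$$
By (F4) and (F2), no factor on the right vanishes at $s=1$. By part (a) of Lemma
\ref{orders}, no factor can then have a pole there.

If some $\beta_i$ had degree $2$, then $\Lambda^2(\beta_i)$ would be a
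character, of finite order by \eqref{arch}, and taking $\xi$ to be its inverse
would produce a pole. So $\Pi=\beta_1\boxplus\beta_2$ with both summands of
degree $3$. Taking $\xi=1$ shows that $\beta_2\not\simeq\beta_1^\vee$. Since
$\Pi$ is selfdual, $\beta_1$ and $\beta_2$ are each selfdual.

At a real place, the parameters of $\beta_1$ and $\beta_2$ have odd dimension.
Each therefore consists of one of the two characters in \eqref{arch} and one of
the $I(k\pm l)$. Its restriction to ${\mathbb C}^\ast$ is
$(z/\overline z)^e\oplus1\oplus(z/\overline z)^{-e}$, where $e=(k\pm l)/2$ is a
positive integer. Thus (F6) applies to $\beta_1$ and $\beta_2$, and by
Tchebotarev $R^{\rm ss}$ is the sum of two irreducible representations of
dimension $3$. But $R$ contains the trivial representation, by \eqref{R}. This
contradiction proves Theorem A. \qed

\end{document}
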